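\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1.5in,bottom=1.5in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AL}{Ax-Lindemann Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-archimedean Ax-Lindemann Theorem]{\bf Graphs of one-parameter subgroups\\ and the Non-archimedean Ax-Lindemann Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

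\begin{abstract}
We give a short proof of the Ax-Lindemann theorem of Huynh, Sun and Xie for totally degenerate abelian varieties. It rests on one observation: the graph of an analytic one-parameter subgroup is invariant under rotations of the disc, and this forces it to be Zariski dense. The proof uses no derivatives. It applies in every characteristic and to every analytic homomorphism from a torus to an abelian variety. We also give direct proofs of the accompanying big Picard and pseudo-Borel hyperbolicity theorems.
\end{abstract}

\maketitle

\section{\bf Introduction}

By a theorem of Lindemann and Weierstrass, the exponential function turns $\mathbb{Q}$-linear independence of algebraic numbers into algebraic independence. Ax found functional counterparts of this fact, first for tori \cite{Ax71} and then for other algebraic groups \cite{Ax72}. For abelian varieties his work implies the following.

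\begin{AL}
Let $\exp:\mathbb{C}^g\to A$ be the universal covering of a complex abelian variety. For every irreducible algebraic subvariety $Y$ of $\mathbb{C}^g$, the set $\exp(Y)$ is Zariski dense in a translate of an abelian subvariety.
\end{AL}

Kirby \cite{Kir09} developed the differential algebra behind this result for semi-abelian varieties. Hyperbolic analogues are due to Pila \cite{Pil11} for products of modular curves, and to Klingler, Ullmo and Yafaev \cite{KUY16} for Shimura varieties.

On the non-archimedean side, Chambert-Loir and Loeser \cite{CL17} treated products of Mumford curves. Huynh, Sun and Xie \cite{HSX} then treated totally degenerate abelian varieties, which are analytic quotients of a torus by a lattice. The purpose of this paper is to prove their theorem by an elementary argument. Throughout, $\bF$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value.

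\begin{thm}[Non-archimedean Ax-Lindemann]\label{thm-A}
Let $\bF$ have any characteristic. Let $T=\Gm^g$, let $A$ be an abelian variety over $\bF$, and let $p:T^{\an}\to A^{\an}$ be an analytic group homomorphism. For every algebraic subvariety $X\subset T$, the Zariski closure of $p(X^{\an})$ is a finite union of translates of abelian subvarieties of $A$.
\end{thm}

When $\bF$ has characteristic zero and $p$ is the uniformizing map of a totally degenerate abelian variety, this is \cite[Theorem~1.1]{HSX}. The proof given there adapts a method of Noguchi \cite{Nog18}. It combines Nevanlinna theory, jet differentials on the Demailly-Semple tower, the structure theorems of Ueno and Kawamata, and a topological study of fundamental domains. In characteristic zero there is a second route: the graph of $p$ is an analytic subgroup of $(T\times A)^{\an}$, so one can appeal to the Ax-Schanuel theorems of \cite{Ax72,Kir09}. Eterovi\'c and Vermeulen \cite{EV26} use the results of Ax and Kirby in this way for Tate curves. That route leaves the difficulty inside a stronger theorem. For Ax-Schanuel statements in positive characteristic, see \cite{Kow23}.

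Our proof uses none of these tools. Near a puncture of an algebraic curve in $T$, the map $p$ takes the form $\varphi(t)+h(t)$, where $\varphi$ is a homomorphism on $\Gm^{\an}$ and $h$ is analytic at $t=0$. Let $B$ be the Zariski closure of the image of $\varphi$. The graph of $\varphi$ is preserved by
\[
(b,t)\longmapsto (b+\varphi(s),\,st)\qquad(|s|=1).
\]
Its Zariski closure in $B\times\Spec\bF\langle t\rangle$ meets the fiber $t=0$ because $B$ is proper. By the symmetry it contains that whole fiber, and so it is everything. It follows that translation by $B$ preserves the Zariski closure of the image of the curve. Applying this at all the punctures gives the theorem.

The plan of deriving translation invariance from a branch at infinity comes from the complex case, see Noguchi \cite{Nog18}, Peterzil and Starchenko \cite{PS16}, and Dinh and Vu \cite[\S5]{DV20}. The Zariski closures of analytic images of $\Gm$ were described by Cherry \cite{Che94}, see also \cite{Mor19}. What we add is the density argument just outlined, Proposition~\ref{density}.

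The other two theorems of \cite{HSX} are not needed for Theorem~\ref{thm-A}, but they also have short proofs. The first extends a result of Cherry and Ru \cite{CR04} from $1$-jets to higher jets.

\begin{thm}[Big Picard Theorem for jet differentials]\label{big-Picard}
Let $\bF$ have characteristic zero. Consider a smooth projective variety $X$ over $\bF$, a simple normal crossing divisor $D\subset X$, an ample line bundle $\mathcal{A}$, and a section
\[
\omega\in H^0\big(X,E^{GG}_{k,m}T_X^*(\log D)\otimes\mathcal{A}^{-1}\big).
\]
Every analytic map $f$ from a punctured disc $\{0<|t|\leq\rho\}$ to $(X\setminus D)^{\an}$ with $f^*\omega\not\equiv0$ extends across $t=0$ as an analytic map to $X^{\an}$.
\end{thm}

The second follows from the same density argument as Theorem~\ref{thm-A}. For a closed subvariety $X$ of an abelian variety, write $\Sp(X)$ for the union of all positive-dimensional translated abelian subvarieties lying in $X$.

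\begin{thm}[Pseudo-Borel hyperbolicity]\label{thm-B}
Let $\bF$ have characteristic zero, let $X$ be a closed subvariety of an abelian variety $A$ over $\bF$, and let $S$ be an irreducible variety. Every analytic map $f:S^{\an}\to X^{\an}$ whose image is not contained in $\Sp(X)$ is algebraic.
\end{thm}

Section~\ref{section 2} collects the standard facts that we use. Section~\ref{section 3} contains the whole proof of Theorem~\ref{thm-A}. Theorems~\ref{big-Picard} and~\ref{thm-B} are proved in Section~\ref{section 4}.

\section{\bf Non-archimedean discs and the identity principle}\label{section 2}

Varieties are reduced and defined over $\bF$, and subvarieties are locally closed. Unless we say otherwise, points are $\bF$-points. We write $\Zar$ for Zariski closure. The field $\bF$ is uncountable, being complete without isolated points. Hence an irreducible variety is not a countable union of proper closed subsets.

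Let $\bD=\{|t|\leq1\}$ and $\bD^*=\bD\setminus\{0\}$. The analytic functions on $\bD$ form the Tate algebra $\bF\langle t\rangle$. It is a principal ideal domain, and the closed points of the scheme
\[
\Delta:=\Spec\bF\langle t\rangle
\]
are the points of $\bD$ (see \cite[\S2.2]{Bos14}). A point $c$ of a smooth curve has arbitrarily small neighborhoods isomorphic to $\bD$, with $c$ at the origin. On a small enough one, a given nonzero rational function $\psi$ equals $t^{\ord_c\psi}$ times a unit of $\bF\langle t\rangle$.

The analytification of an irreducible variety $Y$ is irreducible \cite[\S\S2.1--2.3]{Con99}. That is, $Y^{\an}$ is not the union of two proper closed analytic subsets. Moreover, a proper closed analytic subset has dimension less than $\dim Y$ and contains no nonempty admissible open set. Applying this to preimages of Zariski closed sets gives the following.

\begin{lem}[Identity principle]\label{identity}
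Let $f:Y^{\an}\to V^{\an}$ be an analytic map between varieties, with $Y$ irreducible. Then $\Zar f(Y)$ is irreducible, and it equals $\Zar f(\Omega)$ for every nonempty admissible open set $\Omega\subset Y^{\an}$.
\end{lem}

In particular, if $\varphi$ is an analytic homomorphism from a torus to an abelian variety, the Zariski closure of its image is an irreducible closed subgroup, that is, an abelian subvariety.

\section{\bf One-parameter subgroups and the Ax-Lindemann Theorem}\label{section 3}

\subsection{The density argument}
Let $\varphi:\Gm^{\an}\to A^{\an}$ be an analytic homomorphism to an abelian variety, and put $B=\Zar\varphi(\bF^*)$. The product $B\times\Delta$, taken over $\bF$, is an integral noetherian scheme.

\begin{pro}\label{density}
The graph $\Gamma=\{(\varphi(t),t):t\in\bD^*\}$ is Zariski dense in $B\times\Delta$.
\end{pro}

\begin{proof}
Let $W$ be the Zariski closure of $\Gamma$ and let $E=B\times\{0\}$. Since $B$ is proper, the image of $W$ in $\Delta$ is closed. It is also infinite, so it is all of $\Delta$. Hence $W\cap E\neq\varnothing$.

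For $|s|=1$, the automorphism $(b,t)\mapsto(b+\varphi(s),st)$ of $B\times\Delta$ preserves $\Gamma$, and therefore $W$. It acts on $E$ as translation by $\varphi(s)$. By Lemma~\ref{identity}, the points $\varphi(s)$ with $|s|=1$ are Zariski dense in $B$. So the nonempty closed set $W\cap E$ is all of $E$.

Thus $E$ lies in an irreducible component $W'$ of $W$. Every component of $W$ meets $\Gamma$ and $E$ does not, so $W'\supsetneq E$. As $E$ has codimension one, $W'=B\times\Delta$.
\end{proof}

\subsection{Stabilizers of Zariski closures}
For a smooth connected curve $C$ with smooth completion $\bar C$, we call the points of $\bar C\setminus C$ the \emph{punctures} of $C$. We keep the notation $\varphi$ and $B$.

\begin{cor}\label{stabilizer}
Let $f:C^{\an}\to A^{\an}$ be analytic and let $Z=\Zar f(C)$. Suppose that on a disc around some puncture
\[
f(t)=\varphi(t)+h(t)\qquad(t\in\bD^*),
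\]
where $h:\bD\to A^{\an}$ is analytic. Then $Z+B=Z$.
\end{cor}

\begin{proof}
Shrinking the disc and rescaling $t$ only adds a constant to $h$. So we may assume that $h(\bD)$ lies in an affine open set $U\subset A$. Then $h$ is given by a homomorphism $\mathcal{O}(U)\to\bF\langle t\rangle$, that is, by a morphism of schemes $\Delta\to A$. The morphism
\[
B\times\Delta\to A,\qquad(b,t)\mapsto b+h(t)
\]
sends $\Gamma$ into $Z$. By Proposition~\ref{density} it sends all of $B\times\Delta$ into $Z$. Hence for every $b\in B$,
\[
f(t)+b=(\varphi(t)+b)+h(t)\in Z\qquad(t\in\bD^*).
\]
Since $\Zar f(\bD^*)=Z$ by Lemma~\ref{identity}, we get $Z+b\subset Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}
We may assume that $X$ is irreducible of positive dimension. Fix $x\in X$. Since $T$ has only countably many characters, there is a point $y\in X$ with $\chi(y)\neq\chi(x)$ for every character $\chi$ that is nonconstant on $X$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6, Lemma]{Mum70}. Let
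\[
\nu=(\nu_1,\dots,\nu_g):C\to X\subset T
\]
be the normalization of such a curve through $x$ and $y$. By the choice of $y$, a character that is constant on $\nu(C)$ is constant on $X$. Put $Z=\Zar p(\nu(C))$.

To each puncture $c$ of $C$ attach the cocharacter
\[
\lambda_c:\Gm\to T,\qquad\lambda_c(t)=(t^{\ord_c\nu_1},\dots,t^{\ord_c\nu_g}).
\]
Let $H\subset T$ be the subtorus generated by the images of the $\lambda_c$, and let $B_H$ be the abelian subvariety $\Zar p(H)$.

On a small disc around $c$ we have $\nu(t)=\lambda_c(t)u(t)$ with $u:\bD\to T^{\an}$ analytic. Hence $p\circ\nu=p\circ\lambda_c+p\circ u$ there. By Corollary~\ref{stabilizer}, $Z$ is stable under translation by $p(\lambda_c(\bF^*))$. This holds for every $c$, so $Z$ is stable under $p(H)$. As $p(x)\in Z$, we obtain
\begin{equation}\label{lower}
p(x)+B_H\subset Z\subset\Zar p(X).
\end{equation}

Conversely, let $\chi$ be a character that is trivial on $H$. Since $\chi(\lambda_c(t))=t^{\ord_c(\chi\circ\nu)}$, the function $\chi\circ\nu$ has no pole on $\bar C$. It is therefore constant, and so $\chi$ is constant on $X$. The common kernel of these characters is $H$, whence $X\subset xH$ and
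\begin{equation}\label{upper}
\Zar p(X)\subset p(x)+B_H.
\end{equation}
By \eqref{lower} and \eqref{upper}, $\Zar p(X)=p(x)+B_H$. \qed

\begin{rmk}
A character that is constant on $X$ is trivial on every $\lambda_c$. So $xH$ is the smallest coset of a subtorus containing $X$, and the proof shows that $X$ and this coset have images with the same Zariski closure.
\end{rmk}

\section{\bf Proofs of Theorems~\ref{big-Picard}, \ref{thm-B}}\label{section 4}

In this section $\bF$ has characteristic zero, and we also use the Berkovich spaces attached to our rigid spaces \cite{Ber90}. For $r\in|\bF^*|$, the Gauss point $\eta_r$ is the absolute value $|\sum a_nt^n|_r=\max|a_n|r^n$, extended to meromorphic functions on the circle $|t|=r$. Termwise differentiation and the quotient rule give
\begin{equation}\label{cauchy}
|\psi'|_r\leq r^{-1}|\psi|_r.
\end{equation}
If a Laurent series has bounded $|\cdot|_r$ as $r\to0$, it contains no negative powers of $t$.

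\subsection{Big Picard Theorem for jet differentials}
We recover $f$ from quotients of jet differentials. This idea goes back to Bloch and Ochiai, see \cite{Nog81} for complex punctured discs.

Cover $X$ by finitely many affine open sets $U$ with \'etale coordinates $z_1,\dots,z_n$ such that $D\cap U=\{z_1\cdots z_l=0\}$, where $l$ depends on $U$. By definition and GAGA, a global section of $E^{GG}_{k,M}T_X^*(\log D)$ is given on $U$ by a polynomial over $\mathcal{O}(U)$ in the symbols
\[
\dif^j\log z_i\quad(i\leq l),\qquad\dif^jz_i\quad(i>l),\qquad1\leq j\leq k.
\]
This polynomial is homogeneous of weight $M$, where $\dif^j$ has weight $j$.

\begin{proof}[Proof of Theorem~\ref{big-Picard}]
Choose $e\geq1$ with $\mathcal{A}^e$ very ample, and embed $X$ in $\mathbb{P}^N$ by a basis $s_0,\dots,s_N$ of its sections. Each $s_\alpha\omega^e$ is a global logarithmic jet differential of weight $M=em$. Write
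\[
f^*(s_\alpha\omega^e)=a_\alpha(t)\,(\dif t)^M.
\]
The Laurent series $a_\alpha$ are not all zero, and $f=[a_0:\dots:a_N]$ away from their common zeros.

The Berkovich space $X^{\an}$ is compact and Hausdorff, so there are compact sets $K_U\subset U^{\an}$ that still cover it. Given $r\in|\bF^*|$ with $r<\rho$, choose $U$ with $f(\eta_r)\in K_U$. For $\psi\in\mathcal{O}(U)$, the function $\psi\circ f$ is meromorphic on $|t|=r$, and $|\psi\circ f|_r\leq\max_{K_U}|\psi|$. This bounds the coefficients of $s_\alpha\omega^e$. For the symbols, put $w_i=z_i\circ f$. Then \eqref{cauchy} gives
\[
\big|(w_i'/w_i)^{(j-1)}\big|_r\leq r^{-j}\quad(i\leq l),\qquad
\big|w_i^{(j)}\big|_r\leq r^{-j}\max_{K_U}|z_i|\quad(i>l).
\]
There are finitely many $U$, so $|t^Ma_\alpha|_r$ is bounded independently of $r$. Thus each $t^Ma_\alpha$ is a power series. After division by their highest common power of $t$, these series have no common zero near the origin. They define the required extension of $f$.
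\end{proof}

\subsection{Maps from a punctured disc to an abelian variety}
The hypothesis of Corollary~\ref{stabilizer} can always be met. We prove this by the lifting and reduction method of Berkovich \cite[\S4.5]{Ber90} and Cherry \cite{Che94}.

\begin{lem}\label{splitting}
After shrinking the disc, every analytic map $f:\bD^*\to A^{\an}$ can be written as $\varphi+h$, with $\varphi:\Gm^{\an}\to A^{\an}$ an analytic homomorphism and $h:\bD\to A^{\an}$ analytic.
\end{lem}

\begin{proof}
The uniformization theorem \cite[Theorem~8.8]{BL84} provides an extension $G$ of an abelian variety $A_0$ with good reduction by a torus $T$. It also provides a homomorphism $p:G^{\an}\to A^{\an}$ that is a local isomorphism and a topological covering of Berkovich spaces. The Berkovich space $\bD^*$ is connected and simply connected \cite[\S4.2]{Ber90}, so $f$ lifts to $\tilde f:\bD^*\to G^{\an}$. Let $f_0$ be the projection of $\tilde f$ to $A_0^{\an}$.

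Let $\kappa$ be the residue field of $\bF$. At a Berkovich point $\xi$ of $\bD^*$, the residue field of the valued field $\mathcal{H}(\xi)$ is $\kappa$ or a rational function field in one variable over $\kappa$. The reduction of $A_0$ contains no rational curve, so $f_0(\xi)$ reduces to a closed point. The preimages of the closed points under reduction are disjoint open sets, each isomorphic to an open unit polydisc. By connectedness, $f_0$ maps into one of them. Its coordinates are then bounded Laurent series, so $f_0$ extends to $\bD$.

The $T$-torsor $G\to A_0$ has a section $\sigma$ near $f_0(0)$. After shrinking the disc, $\tilde f=\tau\cdot(\sigma\circ f_0)$ with $\tau:\bD^*\to T^{\an}$ analytic. By the Newton polygon, an analytic function without zeros on $\bD^*$ is a power of $t$ times a unit of $\bF\langle t\rangle$. Hence $\tau=\lambda u$, with $\lambda$ a cocharacter and $u:\bD\to T^{\an}$ analytic. Take $\varphi=p\circ\lambda$ and $h=p\circ(u\cdot(\sigma\circ f_0))$.
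\end{proof}

\subsection{Testing algebraicity on curves}
The next lemma is a pointed version of the criteria of Javanpeykar and Kucharczyk \cite{JK20} and Sun \cite[Theorem~3.1]{Sun20}. Its proof uses the classical countability argument for separately algebraic functions.

\begin{lem}\label{testing}
Let $x$ be a smooth point of an irreducible variety $S$, let $Y$ be projective, and let $f:S^{\an}\to Y^{\an}$ be analytic. Suppose that $f\circ\nu$ is algebraic for every morphism $\nu:C\to S$ from a smooth connected curve whose image contains $x$. Then $f$ is algebraic.
\end{lem}

\begin{proof}
Choose \'etale coordinates $z=(z_1,\dots,z_n)$ centered at $x$. Let $\psi\in\bF[[z]]$ be the Taylor series of the pullback by $f$ of a function regular near $f(x)$. We first show that $\psi$ is algebraic over $\bF(z)$.

For $v\in\bF^n$, pull back the \'etale map $z$ along the line $t\mapsto tv$. The component through $(x,0)$ is a smooth curve, so by hypothesis $\psi(tv)$ is algebraic over $\bF(t)$. Let $V_N$ be the set of $v$ for which the series $t^i\psi(tv)^j$, $0\leq i,j\leq N$, are linearly dependent over $\bF$. Their coefficients are polynomials in $v$, so $V_N$ is closed, being defined by minors. The $V_N$ cover $\bF^n$, hence one of them equals $\bF^n$. Its defining minors vanish identically, which gives a relation
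\[
\sum_{i,j}c_{ij}(v)\,t^i\,\psi(tv)^j=0,\qquad c_{ij}\in\bF[v]\text{ not all zero}.
\]
Give $v$ weight $1$ and $t$ weight $-1$, so that $\psi(tv)$ has weight $0$. Passing to a homogeneous part, we may assume that $c_{ij}$ is homogeneous of degree $i+d$ for a fixed integer $d$. Then $\sum_j\big(\sum_ic_{ij}(z)\big)\psi^j=0$. This relation is nontrivial, because for fixed $j$ the $c_{ij}$ have distinct degrees.

Let $\Sigma\subset S\times Y$ be the Zariski closure of the graph of $f$. By Lemma~\ref{identity}, $\Sigma$ is irreducible, and Taylor expansion at $x$ embeds its function field in the fraction field of $\bF[[z]]$. By the above, $\dim\Sigma=n$. The graph is a closed analytic subset of $\Sigma^{\an}$ of dimension $n$, so it equals $\Sigma^{\an}$. Therefore the proper morphism $\Sigma\to S$ is bijective and induces isomorphisms on completed local rings. It is thus an isomorphism, and $f$ is algebraic.
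\end{proof}

\subsection{Pseudo-Borel hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The set $\Sp(X)$ is Zariski closed \cite[Theorem~4]{Kaw80}. By Lemma~\ref{identity}, there is a smooth point $x\in S$ with $f(x)\notin\Sp(X)$. By Lemma~\ref{testing}, we may therefore assume that $S$ is a smooth connected curve.

Near a puncture write $f=\varphi+h$ as in Lemma~\ref{splitting}, and put $B=\Zar\varphi(\bF^*)$. Corollary~\ref{stabilizer} gives $f(x)+B\subset X$. Since $f(x)\notin\Sp(X)$, we have $B=0$, so $f=h$ extends across the puncture. Hence $f$ extends to the smooth completion of $S$, and it is algebraic by rigid GAGA.
\end{proof}

\begin{thebibliography}{KUY16}

\bibitem[Ax71]{Ax71} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[Ax72]{Ax72} J. Ax, \emph{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

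\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BL84]{BL84} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. \textbf{78} (1984), 257--297.

\bibitem[Bos14]{Bos14} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[Che94]{Che94} W. Cherry, \emph{Non-Archimedean analytic curves in abelian varieties}, Math. Ann. \textbf{300} (1994), 393--404.

\bibitem[CL17]{CL17} A. Chambert-Loir and F. Loeser, \emph{A nonarchimedean Ax-Lindemann theorem}, Algebra Number Theory \textbf{11} (2017), 1967--1999.

\bibitem[Con99]{Con99} B. Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999), 473--541.

\bibitem[CR04]{CR04} W. Cherry and M. Ru, \emph{Rigid analytic Picard theorems}, Amer. J. Math. \textbf{126} (2004), 873--889.

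\bibitem[DV18]{DV20} T.-C. Dinh and D.-V. Vu, \emph{Algebraic flows on commutative complex Lie groups}, arXiv:1811.09823.

\bibitem[EV26]{EV26} S. Eterovi\'c and F. Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

\bibitem[HSX20]{HSX} D. T. Huynh, R. Sun and S.-Y. Xie, \emph{Big Picard Theorem for jet differentials and Non-archimedean Ax-Lindemann Theorem}, arXiv:2012.12656.

\bibitem[JK20]{JK20} A. Javanpeykar and R. Kucharczyk, \emph{Algebraicity of analytic maps to a hyperbolic variety}, Math. Nachr. \textbf{293} (2020), 1490--1504.

\bibitem[Kaw80]{Kaw80} Y. Kawamata, \emph{On Bloch's conjecture}, Invent. Math. \textbf{57} (1980), 97--100.

\bibitem[Kir09]{Kir09} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. (N.S.) \textbf{15} (2009), 445--486.

\bibitem[Kow23]{Kow23} P. Kowalski, \emph{Positive characteristic Ax-Schanuel}, arXiv:2311.00546.

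\bibitem[KUY16]{KUY16} B. Klingler, E. Ullmo and A. Yafaev, \emph{The hyperbolic Ax-Lindemann-Weierstrass conjecture}, Publ. Math. IH\'ES \textbf{123} (2016), 333--360.

\bibitem[Mor19]{Mor19} J. S. Morrow, \emph{Non-archimedean entire curves in closed subvarieties of semi-abelian varieties}, arXiv:1907.12864.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nog81]{Nog81} J. Noguchi, \emph{Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties}, Nagoya Math. J. \textbf{83} (1981), 213--233.

\bibitem[Nog18]{Nog18} J. Noguchi, \emph{An application of the value distribution theory for semi-abelian varieties to problems of Ax-Lindemann and Manin-Mumford types}, Rend. Lincei Mat. Appl. \textbf{29} (2018), 401--411.

\bibitem[Pil11]{Pil11} J. Pila, \emph{O-minimality and the Andr\'e-Oort conjecture for $\mathbb{C}^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

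\bibitem[PS16]{PS16} Y. Peterzil and S. Starchenko, \emph{A note on o-minimal flows and the Ax-Lindemann-Weierstrass theorem for abelian varieties over $\mathbb{C}$}, arXiv:1611.04673.

\bibitem[Sun20]{Sun20} R. Sun, \emph{Non-archimedean hyperbolicity of the moduli space of curves}, arXiv:2009.13096.

\end{thebibliography}

\end{document}
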